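\documentclass[twocolumn,floatfix,pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Deriving the packing fraction selected by freeze-thaw cycling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Equal spheres immersed in water have been observed to reach a packing fraction close to $0.595$ under freeze-thaw cycling. We calculate this limit in an exactly solvable cell model, in which pores dilate during freezing and settle during melting. Every initial pile is proved to converge to the same explicit distribution of Vorono\"i volumes. With no fitted parameter, a pile that sediments at $0.573$ is found to end at $\eta_\infty=0.592$, while the measured value is $0.592\pm0.001$. The limit varies with the expansion of the liquid and with the sedimentation density, so that in this model its agreement with Bernal's loose packing is a coincidence. A second result needs no cell model. For any driving that keeps the pile in a family of Edwards ensembles, with any finite number of parameters, a locally attracting state attracts the whole family exponentially fast. The deviation from linear relaxation is bounded explicitly at all times.
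\end{abstract}

\maketitle

The space taken by a heap of equal spheres depends on how the heap was made. It is measured by the packing fraction $\eta$, the ratio of the solid volume to the total volume. Bernal and Mason \cite{Bernal} described a loose random packing near $\eta_{BRLP}=0.60$. Sedimentation in a liquid was later found to give values down to $0.55$ \cite{Onoda}, depending on friction \cite{Farrell}, whereas the densest random piles reach about $0.64$. Over this range, Aste {\it et al.} \cite{Aste2007,Aste2008} showed that the Vorono\"i volumes follow a shifted Gamma law, which they related to the volume ensemble of Edwards \cite{Edwards}. These results describe a pile of given density. They do not tell which density a given driving will select.

Tapping \cite{Knight} and thermal cycling \cite{Chen,Divoux} compact a pile slowly. Ludewig {\it et al.} \cite{Ludewig} found a different behavior when glass beads in water are repeatedly frozen and thawed. Three initial states ended near $\eta_\infty=0.595$, with a relaxation fitted by a single exponential. In their simulations, the Vorono\"i volumes kept a Gamma shape, fixed by their average $\mu_v$ and their standard deviation $\sigma_v$. The limit was identified with $\eta_{BRLP}$, but it was not derived.

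The same effect is known in cold soils, where loose and dense samples tend to a common residual void ratio \cite{Viklander}. Divoux compared it to the critical state of sheared grains \cite{Divoux}. More recently, freeze-thaw cycles have been treated by multiscale simulations \cite{Zhao} and by a constitutive law with a dedicated state parameter \cite{Ng}. To our knowledge, the limit for spheres has not been calculated analytically from independently measured quantities.

This letter gives such a calculation within a cell model, together with a proof of convergence from every initial state. We then set the model aside and prove that a pile described by a few ensemble parameters can only relax exponentially. Both results are exact consequences of the hypotheses stated below, which are not themselves derived from grain mechanics. All measured values are taken from the literature.

We consider $N$ spheres of diameter $D$ and volume $V_{grain}$. A Vorono\"i cell of volume $V$ has a void ratio $e=V/V_{grain}-1$, and $\eta=1/(1+\langle e\rangle)$, where the average runs over cells and realizations. No cell is smaller than the regular dodecahedron circumscribed about a grain \cite{Hales}, of volume $0.6938\,D^3$. Hence $e\ge e_m=0.3250$.

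A cycle is described by three hypotheses. (i) During freezing, the void ratio of a cell is multiplied by $a=1+\varepsilon$, where $\varepsilon=0.09$ for water. Since some pores may expel their excess water instead, this happens in cycle $n$ with a probability $f_n$, which is left arbitrary. The other cells are inactive and do not change. (ii) During melting, an active cell settles from a void ratio $x$ to $\phi(x)$, where $\phi$ is a bounded, continuous and nondecreasing map of $[e_m,\infty)$ into itself. Settling does not enlarge a cell, $\phi(x)\le x$, and a settled cell does not settle further, $\phi(\phi(x))=\phi(x)$. (iii) The ice opens the contacts, so that the activity and the map $\phi$ are drawn anew at each cycle, independently of each other and of the past. The law of $\phi$ is always the same. Within a cycle, different cells may be correlated in any way. The constraint that the cells tile space is ignored. The splitting of a cycle into a dilation and a settling is borrowed from models of tapping \cite{Barker,Philippe}.

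Hypothesis (ii) determines the form of $\phi$. Its image is an interval of fixed points that contains $e_m$. Let $E=\sup\phi$. By continuity, $\phi(x)=x$ on $[e_m,E]$. For $x>E$, monotonicity gives $E=\phi(E)\le\phi(x)\le E$. An active cell therefore evolves according to
\begin{equation}
e\ \longrightarrow\ \min(ae,\,E).
\label{rule}
\end{equation}
Small pores keep the volume gained from the ice, and large pores collapse. Both decompaction and compaction are contained in this rule.

The law of the threshold is not a free function. Indeed, $E=\phi(\infty)$ is the outcome of settling from a very dilute state, that is, of sedimentation. We therefore identify $S(u)={\rm Prob}(E>u)$ with the distribution of void ratios in a pile of the same grains gently poured into the same liquid. For glass beads in water, this distribution has been measured by tomography \cite{Aste2007}. It is a Gamma law of shape $k=12$,
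\begin{equation}
S(u)=\exp(-t)\sum_{i=0}^{k-1}\frac{t^i}{i!},\qquad
t=k\,\frac{u-e_m}{e_s-e_m},
\label{gamma}
\end{equation}
with $S=1$ below $e_m$. Here $e_s=1/\eta_s-1$, and $\eta_s$ is the packing fraction of the poured pile.

The evolution can be solved for any $S$ of finite mean. Let $S_n(u)$ be the probability that $e>u$ after $n$ cycles. From Eq.~(\ref{rule}) and hypothesis (iii),
\begin{equation}
S_{n+1}=(1-f_n)S_n+f_n\,LS_n,
\label{master}
\end{equation}
where $L$ is the linear operator $(LG)(u)=S(u)\,G(u/a)$. A fixed point of $L$ is
\begin{equation}
S_\infty(u)=\prod_{j\ge0}S(u/a^j),
\label{product}
\end{equation}
in which only finitely many factors differ from one. It is the law of $\min_j a^jE_j$ for independent thresholds $E_j$. Recursions like Eq.~(\ref{rule}) and their product solutions are known in time series analysis as minification or extremal processes \cite{Tavares,Alpuim,Lewis}. What is new here is their use for a pile, with a threshold law fixed by sedimentation. Our first result is the following.

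{\it If $\sum_n f_n=\infty$, every initial distribution of finite mean converges to $S_\infty$, and the packing fraction converges to}
\begin{equation}
\eta_\infty=\Big[1+\int_0^\infty\prod_{j\ge0}S(u/a^j)\,du\Big]^{-1}.
\label{eta}
\end{equation}
{\it This limit does not depend on the initial pile, on the $f_n$ or on the correlations between cells. If $\inf f_n>0$, the convergence is exponential, at a rate independent of $N$.}

To prove it, set $\delta_n=S_n-S_\infty$ and $\|\delta\|=\int_0^\infty|\delta|\,du$. Iterating $L$ gives
\[
(L^m\delta_0)(a^mv)=\delta_0(v)\prod_{j=1}^m S(a^jv).
\]
Since $\delta_0$ vanishes below $e_m$ and $S$ is nonincreasing,
\begin{equation}
\|L^m\delta_0\|\le c_m\|\delta_0\|,\qquad
c_m=\prod_{j=1}^m aS(a^je_m).
\end{equation}
The factors of $c_m$ tend to zero. Thus $C_r=\sup_{m\ge0}c_mr^{-m}$ is finite for every $0<r<1$. By Eq.~(\ref{master}), $\delta_n=\prod_{i<n}(1-f_i+f_iL)\,\delta_0$. Expanding this product and using $c_m\le C_rr^m$, we obtain
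\begin{equation}
\|\delta_n\|\le C_r\|\delta_0\|\prod_{i<n}\big[1-(1-r)f_i\big].
\label{rate}
\end{equation}
As $1/\eta_n-1/\eta_\infty=\int\delta_n\,du$, the statement follows.

The memory is in fact lost cell by cell. After $m$ activations, a cell has the void ratio $\min(a^me_0,a^{m-1}E_1,\dots,E_m)$. This value can depend on $e_0$ only if $E_j>a^je_m$ for all $j\le m$, an event of probability $c_m/a^m$. Consider two arbitrary piles driven by the same random choices. Summing over the cells, the probability that any of their $N$ volumes still differ is at most $NC_r\prod_{i<n}[1-(1-r)f_i]$. When $\inf f_n>0$, it becomes small after a number of cycles of order $\ln N$.

\begin{table}
\caption{Equations (\ref{gamma}) and (\ref{product}) on the grid $u_j=0.45\,a^j$, for $a=1.09$, $k=12$ and $\eta_s=0.573$. The last column is the running product of the previous one. For $j<0$, both are equal to one at this precision.}
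\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$j$ & $u_j$ & $S(u_j)$ & $S_\infty(u_j)$\\ \hline
0 & 0.4500 & 0.9997 & 0.9996\\
1 & 0.4905 & 0.9965 & 0.9961\\
2 & 0.5346 & 0.9802 & 0.9764\\
3 & 0.5828 & 0.9286 & 0.9067\\
4 & 0.6352 & 0.8165 & 0.7403\\
5 & 0.6924 & 0.6397 & 0.4736\\
6 & 0.7547 & 0.4310 & 0.2041\\
7 & 0.8226 & 0.2426 & 0.0495\\
8 & 0.8967 & 0.1116 & 0.0055\\
9 & 0.9774 & 0.0412 & 0.0002\\
10 & 1.0653 & 0.0120 & 0.0000\\
11 & 1.1612 & 0.0027 & 0.0000\\
12 & 1.2657 & 0.0005 & 0.0000\\
\end{tabular}
\end{ruledtabular}
\end{table}

The beads of Ref.~\cite{Ludewig}, poured into water, gave $\eta_s=0.573$. Equation~(\ref{eta}) is easily evaluated by hand on a geometric grid of ratio $a$, because $S_\infty(u_j)=S(u_j)S_\infty(u_{j-1})$ (see Table~\ref{tab}). The trapezoidal rule in the variable $\ln u$ gives
\[
\langle e\rangle_\infty\simeq\ln a\sum_j u_jS_\infty(u_j)=0.08618\,(5+2.987),
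\]
where 5 is the contribution of $j<0$. Thus $\langle e\rangle_\infty=0.6883$. As checks, a grid shifted by half a step gives the same four digits, and the rule applied to $S$ returns the exact mean $e_s=0.7452$. We find
\begin{equation}
\eta_\infty=0.592,\qquad \eta_\infty-\eta_s=0.019.
\end{equation}
The values measured for the poured pile are $0.592\pm0.001$ and $0.019\pm0.001$. The dense pile ended at $0.596\pm0.002$, within two error bars of the same limit.

The agreement in the last digit is better than the inputs warrant. Shapes from $k=11$ to $k=15$ are reported for jammed piles \cite{Aste2008}, and they give limits from $0.594$ to $0.589$. The expansion of 8\% quoted in Ref.~\cite{Ludewig} gives $0.594$. If the loose simulated pile of that work is regarded as sedimented ($\eta_s=0.575$), Eq.~(\ref{eta}) gives $0.594$, and the simulation reached $0.594\pm0.001$. The dense simulated pile stopped at $0.600\pm0.001$, which the model does not reproduce.

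Part of the result survives under much weaker hypotheses. Let the dilation factor of an active cell be any number between 1 and $a$, possibly dependent on the whole pile. Let $\phi$ be only bounded and nondecreasing, with $\phi(x)\le x$. The new void ratio is then at most $\min(ae,E)$. Since this expression is nondecreasing in $e$, induction shows that each cell remains at most as large as in Eq.~(\ref{rule}). Consequently,
\begin{equation}
\liminf_{n\to\infty}\eta_n\ge\eta_\infty .
\end{equation}
Equation~(\ref{eta}) is thus the loosest state that any such dynamics can sustain. The four limits quoted above obey this bound within their error bars.

The limit was known before the model was built, so the real tests lie in other conditions. Each factor in Eq.~(\ref{product}) is nondecreasing in $a$ and in $e_s$. Hence $\eta_\infty$ decreases with the expansion and increases with $\eta_s$. For the same beads, the quadrature gives $0.604$ for $\varepsilon=4.4\%$ and $0.582$ for $\varepsilon=18.8\%$. Rough beads that sediment at $0.55$ in water should end at $0.572$. Bernal's value therefore plays no special role in the model. Very small expansions are outside its range, since nothing in Eq.~(\ref{rule}) stops the compaction at random close packing.

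Two other limitations should be noted. First, the characteristic cycle number $\tau$ depends on the $f_n$ and is not predicted. One fully active cycle removes 74\% of the distance to $\langle e\rangle_\infty$ for the poured pile, but 36\% for a Gamma pile at $0.617$. The nearly equal values of $\tau$ measured for these piles require the dense one to be about twice as active. Second, the second moment from Table~\ref{tab} gives $\sigma_v=0.080\,V_{grain}$, against $0.121\,V_{grain}$ and $0.085\,V_{grain}$ for these two initial piles. A dip of $\sigma_v$ near $\eta=0.60$ is discussed in Ref.~\cite{Ludewig}. Ours is probably too deep, since the curve $k=12$ passes through $0.105\,V_{grain}$ at $\eta_\infty$.

It is therefore useful to know what can be proved without a cell rule. We now start from the structural finding of Ref.~\cite{Ludewig}, namely that two parameters describe the pile during the whole process. Let $X$ be the complete state of the pile, contacts included. A cycle is an arbitrary transition probability $K(X,dX')$, with no assumption of locality or detailed balance. Given a finite list $T(X)\in\mathbb R^q$ of extensive quantities that includes the volume, and a reference measure $\nu$ on stable piles, we consider the Edwards ensembles
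\begin{equation}
P_\theta(dX)=\exp[\theta\cdot T(X)-N\psi_N(\theta)]\,\nu(dX).
\end{equation}
The parameter $\theta$ lies in an open convex set $\Theta$ free of phase transitions. This means that $\psi_N$ tends to a $C^2$ function $\psi$ with a positive definite Hessian. By the Chernoff bound, $T/N$ then concentrates at $\nabla\psi(\theta)$, with deviations exponentially rare in $N$. For independent cells, the choice $T=(\sum(e_i-e_m),\sum\ln(e_i-e_m))$ gives the Gamma laws with free $\mu_v$ and $\sigma_v$. Correlated cells are allowed as well.

We say that the family is {\it closed} under the driving if, for each $\theta\in\Theta$, there is $g(\theta)\in\Theta$ such that
\begin{equation}
(P_\theta K)(A)=P_{g(\theta)}(A)\,\exp[o(N)]
\label{closure}
\end{equation}
uniformly over the events $A$. A run of a large pile is then described by $\theta_{n+1}=g(\theta_n)$. This is a strong hypothesis. The collapse of the Vorono\"i distributions suggests it but does not establish it, and the cell model with Eq.~(\ref{gamma}) is not assumed to satisfy it. It holds exactly, for example, when each excess $e_i-e_m$ is a sum of $k$ independent exponential parts of rate $\beta$, and each part follows Eq.~(\ref{rule}) with an independent exponential threshold of rate $c$. In that case $\beta\to\beta/a+c$.

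Andersen {\it et al.} \cite{Andersen} showed that a master equation which exactly preserves canonical distributions has an exponentially relaxing mean energy. Their result concerns one parameter and continuous time. It does not carry over unchanged to cycles, since the mean $k/\beta$ in the example above is not a pure exponential. Our second result covers discrete cycles and any $q$, and needs closure only to leading order in $N$.

{\it For a closed family, every run that converges in $\Theta$ does so exponentially fast. A steady state that attracts its neighborhood attracts the whole of $\Theta$. Moreover, every run stays within the explicit distance (\ref{linear}) of the linearized one.}

The proof rests on a convexity property. Call $y\in\mathbb R^q$ accessible if the event $A=\{|T/N-y|<s\}$ has $\nu(A)>0$ for every $s>0$ and all large $N$. All points of the open set $\nabla\psi(\Theta)$ are accessible. By H\"older's inequality,
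\[
\Lambda(\theta)=\ln\int \exp[\theta\cdot T(X)]\,K(X,A)\,\nu(dX)
\]
is convex. It equals $N\psi_N(\theta)+\ln(P_\theta K)(A)$. By Eq.~(\ref{closure}), this is $NF_y(\theta)+\ln\nu(A)+O(Ns)+o(N)$, where
\begin{equation}
F_y(\theta)=\psi(\theta)-\psi(g(\theta))+y\cdot g(\theta).
\end{equation}
The constant $\ln\nu(A)$ cancels in the three-point convexity inequality. Letting $N\to\infty$ and then $s\to0$, we find that $F_y$ is convex for every accessible $y$. Since $2h\cdot g=F_{y+h}-F_{y-h}$, the map $g$ is locally Lipschitz. In particular, the limit of a convergent run is a fixed point of $g$.

Take a fixed point as the origin. After an affine change of $T$ and $\theta$, and with the fixed ensemble as reference measure, we have $\psi(0)=0$, $\nabla\psi(0)=0$ and a unit Hessian at 0. Then $\psi\ge0$, $F_y(0)=0$ and $F_0=O(|\theta|^2)$. For a small vector $h$, let $p_\pm$ be subgradients of $F_{\pm h}$ at 0. The two functions $F_{\pm h}-p_\pm\cdot\theta$ are nonnegative, and their sum is $2F_0-(p_++p_-)\cdot\theta$. This forces $p_++p_-=0$, and each function is then $O(|\theta|^2)$. Taking their difference shows that $g(\theta)=J\theta+O(|\theta|^2)$ for some matrix $J$.

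The convex function $F_y$ lies above its tangent $y\cdot J\theta$. For all $\theta\in\Theta$ and all accessible $y$, we therefore have
\begin{equation}
y\cdot[J\theta-g(\theta)]\le\psi(\theta)-\psi(g(\theta)).
\label{key}
\end{equation}
For $y=0$, this is the usual decrease of the relative entropy, and its expansion at the origin gives $|Jv|\le|v|$ for every $v$. The other values of $y$ say more: the nonlinear part of a cycle is bounded by the relative entropy lost in that cycle. Let $\rho>0$ be the radius of an accessible open ball centered at 0, and set $R_n=\theta_{n+1}-J\theta_n$. Equation~(\ref{key}) gives $\rho|R_n|\le\psi(\theta_n)-\psi(\theta_{n+1})$. Since
\begin{equation}
\theta_n=J^n\theta_0+\sum_{j<n}J^{n-1-j}R_j,
\label{duhamel}
\end{equation}
a telescopic sum yields, for all $n$ and all $\theta_0\in\Theta$,
\begin{equation}
|\theta_n-J^n\theta_0|\le\sum_{j\ge0}|R_j|\le\frac{\psi(\theta_0)}{\rho}.
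\label{linear}
\end{equation}

The positive semidefinite matrices $(J^l)^{\!\top}J^l$ decrease with $l$ and hence converge. Thus $|J^lv|$ tends to a seminorm $\ell(v)$, uniformly on the unit sphere. Fix $l$ such that $|J^lv|\le\ell(v)+|v|/4$ for all $v$. Suppose that a run converges to 0. For large $n$, we have $\psi(\theta_n)/\rho\le b|\theta_n|^2$ with a constant $b$. Equation~(\ref{linear}), restarted at $\theta_n$ and taken at infinite time, gives $\ell(\theta_n)\le b|\theta_n|^2$. Taken at time $l$, it then gives
\[
|\theta_{n+l}|\le\tfrac14|\theta_n|+2b|\theta_n|^2\le\tfrac12|\theta_n|
\]
for large $n$. The convergence is exponential.

Suppose now that all runs starting near 0 converge to 0. By Eq.~(\ref{linear}), $\ell(v)=O(|v|^2)$, so that $\ell=0$ by homogeneity, and $J^n\to0$. For any $\theta_0\in\Theta$, the series $\sum|R_j|$ converges. Dominated convergence in Eq.~(\ref{duhamel}) then gives $\theta_n\to0$, which completes the proof.

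The bound is fully explicit along the master curve of Aste {\it et al.}, that is, for independent Gamma cells with a fixed $k$. Define
\[
x=\frac{1/\eta_\infty-1-e_m}{1/\eta-1-e_m},
\]
where $\eta_\infty$ now denotes the packing fraction of the fixed point. Then $\theta=\sqrt k\,(x-1)$ and $\psi=k(x-1-\ln x)$. Every positive excess volume is accessible, which corresponds to $y<\sqrt k$. With $\rho=\sqrt k$, Eq.~(\ref{linear}) becomes
\begin{equation}
|x_n-1-J^n(x_0-1)|\le x_0-1-\ln x_0 ,
\label{band}
\end{equation}
whatever the value of $k$. The loose and dense experiments of Ref.~\cite{Ludewig} have $x_0=0.867$ and $1.193$, for which the right-hand side is $0.010$ and $0.017$. These numbers are smaller than $|x_0-1|$. Under closure, the convergence of either run alone therefore forces $|J|<1$, and hence the convergence of every run in the family. They also show that the exponential law, written for $x$ with $J=\exp(-1/\tau)$, must hold at all times to about $0.002$ in $\eta$. This is one tenth of the observed variation. Conversely, a pile that approaches a state of $\Theta$ more slowly than exponentially, as in the logarithmic law for tapping \cite{Knight}, cannot be described by a closed family with finitely many parameters.

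In summary, the packing fraction reached by freeze-thaw cycling has been calculated in a solvable cell model from the expansion of water and the structure of the poured pile. The result, $0.592$, agrees with the experiments without a fit. It is reached from every initial state, and it is a lower bound for a wider class of settling rules. Independently, closure of a family of Edwards ensembles has been shown to turn local convergence into global exponential convergence, with an explicit error bound. The characteristic cycle number remains to be derived. An experiment with rough beads would show whether the limit follows the sedimentation density, as Eq.~(\ref{eta}) predicts, or stays at Bernal's value.

\end{document}
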